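\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Weyl}{\mathcal{W}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
{\large\textbf{A short proof of the Berry--Esseen smoothing inequality for the Wasserstein metric on compact Lie groups}}

\vspace{5mm}

{\footnotesize Claude. Autonomous unpublished manuscript}

\vspace{5mm}

{\footnotesize \textbf{Keywords:} smoothing inequality, optimal transport, Weyl character formula, modulus of continuity, Lipschitz approximation}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 43A77, 60B15}
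\end{center}

\vspace{5mm}

\begin{abstract}
Borda bounded the Wasserstein distance between two probability measures on a compact, connected Lie group by finitely many of their Fourier coefficients, allowing any modulus of continuity as the cost. We give a short proof of this inequality, including its explicit constants. We smooth by averaging over conjugacy classes, and read off the spectrum of this operator from the Weyl character formula. The Fourier decay estimate of the original proof is replaced by splitting a test function into a Lipschitz part and a small remainder. The argument also makes the coefficient of the Fourier term independent of the group.
\end{abstract}

\section{Introduction}

Two probability measures whose Fourier transforms nearly agree at low frequencies should be close to each other. On the real line this principle is made precise by the smoothing inequality of Berry and Esseen and its many relatives, which are surveyed in \cite{Bobkov}. On a compact, connected Lie group $G$ with geodesic metric $\rho$, a natural measure of closeness is the Wasserstein distance
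\[ W_p(\nu_1,\nu_2)=\inf_{\vartheta}\int_{G\times G}\rho(x,y)^p\dd\vartheta(x,y)\qquad(0<p\le1), \]
where $\vartheta$ runs over the couplings of $\nu_1$ and $\nu_2$. The frequencies are the irreducible representations $\pi\in\widehat G$. We write $d_\pi$ for the dimension of $\pi$, $\lambda_\pi$ for its highest weight, and $\kappa_\pi\ge|\lambda_\pi|^2$ for the eigenvalue of $-\Delta$ on its entries.

\begin{thmletter}[Borda {\cite[Theorem 1]{Borda}}]\label{thmA}
If $\nu_1,\nu_2$ are Borel probability measures on $G$, $0<p\le1$ and $M>0$, then
\[ W_p(\nu_1,\nu_2)\ll_G\frac1{M^p}+M^{1-p}\Bigg(\sum_{0<|\lambda_\pi|<M}\frac{d_\pi}{\kappa_\pi}\|\widehat{\nu_1}(\pi)-\widehat{\nu_2}(\pi)\|_{\HS}^2\Bigg)^{1/2}. \]
\end{thmletter}

\noindent This is a special case of the main theorem of \cite{Borda}, recalled below as Theorem \ref{thmB}, in which the cost is a general modulus of continuity and all constants are explicit. Inequalities of this kind on the torus are due to Bobkov and Ledoux \cite{BL1,BL2}. Kowalski and Untrau \cite{KU} applied Borda's inequality to exponential sums over finite fields. Borda and Cuenin \cite[Theorem 4]{BC} extended the case $p=1$ to $1\le p<\infty$, using a kernel based on Poisson summation, and Rahimi \cite[Theorem 4.2]{Rahimi} gave a direct argument for the quadratic metric and central measures on $\mathrm{SU}(2)$.

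The purpose of this note is to give a short, self-contained proof of Theorem \ref{thmB}. The proof yields slightly more. For the cost $\rho^p$ it gives the following form of Theorem \ref{thmA}, where
\[ \mathcal E(M)=\Bigg(\sum_{0<\kappa_\pi<M^2}\frac{d_\pi}{\kappa_\pi}\|\widehat{\nu_1}(\pi)-\widehat{\nu_2}(\pi)\|_{\HS}^2\Bigg)^{1/2}. \]

\begin{thm}\label{thmWp}
There is a constant $C_G$ such that for all Borel probability measures $\nu_1,\nu_2$ on $G$, all $0<p\le1$ and all $M>0$,
\[ W_p(\nu_1,\nu_2)\le\frac{C_G}{M^p}+\frac32M^{1-p}\mathcal E(M). \]
\end{thm}

We keep the usual scheme of duality, smoothing and the Cauchy--Schwarz inequality. In \cite{Borda} this scheme rests on two substantial steps, and we replace both.

The first is the construction of the kernel from the Jackson theorem of Cartwright and Kucharski \cite{CK}. A Schwartz function is periodized to a maximal torus, multiplied by a quotient of Weyl densities, and extended to a central trigonometric polynomial on $G$. To estimate the result, these operations are undone with the Weyl integration formula. We never construct a kernel. Instead we average over conjugacy classes against the measure which already appears in the statement of Theorem \ref{thmB}. The approximation error is then immediate, and the Weyl character formula shows that the average has no high frequencies. For an even, Weyl invariant cutoff function the operator is the same as in \cite{Borda}, so the smoothing itself is due to Cartwright and Kucharski. Transporting measures from the Lie algebra by the exponential map is also the idea behind the wrapping map of Dooley and Wildberger \cite{DW}.

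The second step is a Fourier decay estimate \cite[Proposition 5]{Borda}. It is proved through three lemmas, which expand each representation along one-parameter subgroups, bound its derivative, and compare finite differences with the Laplacian. We need none of these. A test function is the sum of a Lipschitz function and a small bounded one, and Parseval's identity handles both. This splitting is a standard device of approximation theory (the $K$-functional, see \cite[Chapter 6]{DL}). We obtain it from McShane's formula \cite{McShane}, and treat the Lipschitz part as Bobkov and Ledoux \cite{BL2} do on the torus.

Section \ref{notation} lists the textbook facts that we use. In Section \ref{general} we state the general inequality, Theorem \ref{thmWg}, and derive Theorems \ref{thmB} and \ref{thmWp} from it. Section \ref{application} contains an application to explicit constants, which is not needed elsewhere. Theorem \ref{thmWg} is proved in Section \ref{proofs}.

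\section{Results}

\subsection{Notation}\label{notation}

Let $G$ have dimension $n\ge1$, rank $r$ and Haar probability measure $\mu_G$. Its metric comes from an Ad-invariant inner product $(\cdot,\cdot)$ on the Lie algebra, regarded as part of the data of $G$. Thus $\rho$ is bi-invariant, and $\rho(1,\exp X)\le|X|$.

Let $\ft$ be the Lie algebra of a maximal torus, with Lebesgue measure $\mathrm dX$. We identify $\ft$ with its dual and put $e_\xi(X)=e^{2\pi i(\xi,X)}$ for $\xi,X\in\ft$. Weights are normalized so that $\lambda$ corresponds to the character $\exp(2\pi X)\mapsto e_\lambda(X)$. Let $\Weyl$ be the Weyl group, $R^+$ the set of positive roots, and $\rho^+$ their half-sum. Let $2a$ be the length of a shortest nonzero vector in the root lattice; if $G$ is a torus, then $a$ can be any positive number. The points $w\rho^+$, $w\in\Weyl$, are distinct and congruent modulo the root lattice, so
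\begin{equation}\label{separated}
|v\rho^+-w\rho^+|\ge2a\qquad(v,w\in\Weyl,\ v\ne w).
\end{equation}
Put $D=\prod_{\alpha\in R^+}(e_{\alpha/2}-e_{-\alpha/2})$ and $\chi_\pi=\tr\pi$. The Weyl character formula and the formula for the Casimir eigenvalue state that
\begin{align}
\chi_\pi(\exp(2\pi X))D(X)&=\sum_{w\in\Weyl}\sgn(w)\,e_{w(\lambda_\pi+\rho^+)}(X),\label{weyl}\\
\kappa_\pi&=|\lambda_\pi+\rho^+|^2-|\rho^+|^2.\label{casimir}
\end{align}
For these facts see \cite[Chapter IX]{Bourbaki}.

The Fourier coefficients of a function and of a measure are $\widehat f(\pi)=\int_Gf\pi^*\dd\mu_G$ and $\widehat\nu(\pi)=\int_G\pi^*\dd\nu$, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. By the Peter--Weyl theorem, the entries of the representations span a dense subspace of $C(G)$, and for continuous $f$ and smooth $h$,
\begin{equation}\label{parseval}
\|f\|_2^2=\sum_{\pi}d_\pi\|\widehat f(\pi)\|_{\HS}^2,\qquad\|\nabla h\|_2^2=\sum_{\pi}d_\pi\kappa_\pi\|\widehat h(\pi)\|_{\HS}^2.
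\end{equation}

A \emph{modulus of continuity} is a nondecreasing, subadditive function $g:[0,\infty)\to[0,\infty)$ with $g(0+)=0$. Define $W_g$ like $W_p$, with the cost $g(\rho(x,y))$. Let $\mathcal F_g$ be the set of $f:G\to\mathbb R$ satisfying $|f(x)-f(y)|\le g(\rho(x,y))$ for all $x,y$. Unless $g=0$, which is a trivial case, $g\circ\rho$ is a continuous metric, and the Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Villani} gives
\begin{equation}\label{duality}
W_g(\nu_1,\nu_2)=\sup_{f\in\mathcal F_g}\left|\int_Gf\dd(\nu_1-\nu_2)\right|.
\end{equation}

\subsection{The inequality for a general modulus of continuity}\label{general}

Fix a smooth function $\eta$ on $\ft$ which vanishes for $|X|\ge1$ and satisfies $0\le\eta\le\eta(0)=1$. Let $F(X)=\int_\ft\eta(Y)e_Y(X)\dd Y$, a Schwartz function, and define a complex measure on $\ft$ by
\[ \mathrm d\omega(X)=\frac{a^r}{|\Weyl|}F(aX)\,|D(X)|^2\dd X. \]
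Put $M_G=2|\rho^+|+a$, and for $M\ge M_G$ let
\[ N=\left\lfloor\frac M{M_G}\right\rfloor,\qquad\psi(M)=2\int_\ft g\left(\frac{2\pi|X|}N\right)\mathrm d|\omega|(X). \]
Since $|D|^2=\prod_{\alpha\in R^+}|e_\alpha-1|^2$, this is exactly the function $\psi$ of \cite{Borda}.

\begin{thmletter}[Borda {\cite[Theorem 3]{Borda}}]\label{thmB}
Suppose that $\eta$ is $\Weyl$-invariant. If $\nu_1,\nu_2$ are Borel probability measures on $G$, $g$ is a modulus of continuity and $M\ge M_G$, then
\[ W_g(\nu_1,\nu_2)\le\psi(M)+\phi(M)\Bigg(\sum_{0<|\lambda_\pi|<M}\frac{d_\pi}{\kappa_\pi}\|\widehat{\nu_1}(\pi)-\widehat{\nu_2}(\pi)\|_{\HS}^2\Bigg)^{1/2}, \]
where
\[ \phi(M)=\inf_{0<c<2(\sqrt{n^2+n}-n)}\sqrt{\frac n{1-c-c^2/(4n)}}\cdot\frac{g(c/(nM))}{c/(nM)}. \]
\end{thmletter}

\noindent We prove the following statement, in which $\eta$ need not be invariant.

\begin{thm}\label{thmWg}
If $\nu_1,\nu_2$ are Borel probability measures on $G$, $g$ is a modulus of continuity and $M\ge M_G$, then for every $u>0$,
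\[ W_g(\nu_1,\nu_2)\le\psi(M)+\left(1+\frac{Mu}2\right)\frac{g(u)}u\,\mathcal E(M). \]
\end{thm}

To obtain Theorem \ref{thmB}, take $u=c/(nM)$. In the stated range of $c$ we have $1-c-c^2/(4n)>0$, and so
\[ 1+\frac{Mu}2\le1+\frac c2\le\frac1{\sqrt{1-c}}\le\frac1{\sqrt{1-c-c^2/(4n)}}. \]
Also, $0<\kappa_\pi<M^2$ implies $0<|\lambda_\pi|<M$. Hence Theorem \ref{thmB} holds, even with $\phi(M)/\sqrt n$ in place of $\phi(M)$.

To obtain Theorem \ref{thmWp}, take $g(t)=t^p$, $u=1/M$ and any fixed $\eta$. If $M\ge M_G$, then $N\ge M/(2M_G)$, and so $\psi(M)\le2M^{-p}\int_\ft(1+4\pi M_G|X|)\dd|\omega|$. If $M<M_G$, then $W_p\le(\diam G)^p\le(1+M_G\diam G)M^{-p}$.

\subsection{An application to explicit constants}\label{application}

The term $\psi(M)$ is easy to estimate when $\eta$ is a convolution square, a choice familiar from Yudin's work \cite{Yudin} on the torus.

\begin{cor}\label{explicit}
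If $\nu_1,\nu_2$ are Borel probability measures on $G$, $0<p\le1$ and $M\ge M_G$, then
\[ W_p(\nu_1,\nu_2)\le2\left(\frac{\sqrt{2r(r+4)}}{aN}\right)^p+\frac32M^{1-p}\mathcal E(M). \]
For $p=1$ the factor $3/2$ can be omitted.
\end{cor}

\noindent For comparison, the constant in the first term of \cite[Theorem 4]{BC}, which its authors did not try to optimize, has an extra factor exponential in $n$ and $r$ when $p=1$.

\begin{proof}
Let $\eta=\beta*\beta$, where $\beta\ge0$ is smooth, even, supported in $|X|\le1/2$, and has $\|\beta\|_2=1$. Then $\eta$ is admissible and $F\ge0$. By Lemma \ref{measure}(i) below, $\omega$ is a probability measure, and $\int_\ft e_\xi\dd\omega=\eta(-\xi/a)$ for small $\xi$. Applying the Euclidean Laplacian at $\xi=0$ gives
\[ \int_\ft(2\pi|X|)^2\dd\omega(X)=-a^{-2}\Delta\eta(0)=a^{-2}\|\nabla\beta\|_2^2. \]
Jensen's inequality now yields $\psi(M)\le2(\|\nabla\beta\|_2/(aN))^p$. Let $\beta$ tend in $H^1(\ft)$ to the normalized multiple of $\max\{1-4|X|^2,0\}$, for which polar coordinates give $\|\nabla\beta\|_2^2=2r(r+4)$. Apply Theorem \ref{thmWg} with $u=1/M$, or with $u\to0$ if $p=1$.
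\end{proof}

\section{Proof of Theorem \ref{thmWg}}\label{proofs}

Fix $M\ge M_G$. For $f\in C(G)$ we use the seminorm
\[ [f]_M=\Bigg(\sum_{0<\kappa_\pi<M^2}d_\pi\kappa_\pi\|\widehat f(\pi)\|_{\HS}^2\Bigg)^{1/2}. \]
In Sections \ref{secmeasure} and \ref{secsmoothing} we bound $|\int_Gf\dd(\nu_1-\nu_2)|$ by $\psi(M)+[f]_M\mathcal E(M)$ for $f\in\mathcal F_g$. In Section \ref{seclipschitz} we bound $[f]_M$.

\subsection{The measure $\omega$}\label{secmeasure}

Fourier inversion gives
\begin{equation}\label{inversion}
\int_\ft e_\xi(X)\,a^rF(aX)\dd X=\eta(-\xi/a),
\end{equation}
which is zero when $|\xi|\ge a$.

\begin{lem}\label{measure}
\begin{enumerate}
\item[(i)] The integral $\int_\ft e_\xi\dd\omega$ has modulus at most $1$ for all $\xi\in\ft$, and equals $\eta(-\xi/a)$ if $|\xi|<a$. In particular, $\omega(\ft)=1$.
\item[(ii)] If $\kappa_\pi\ge M^2$, then $\int_\ft\chi_\pi(\exp(2\pi X/N))\dd\omega(X)=0$.
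\end{enumerate}
\end{lem}

\begin{proof}
(i) Here we use the same separation of supports as in \cite[Section 3.2]{Borda}. For the trivial representation \eqref{weyl} reads $D=\sum_w\sgn(w)e_{w\rho^+}$, so \eqref{inversion} gives
\[ \int_\ft e_\xi\dd\omega=\frac1{|\Weyl|}\sum_{v\in\Weyl}\sum_{w\in\Weyl}\sgn(vw)\,\eta\left(\frac{w\rho^+-v\rho^+-\xi}a\right). \]
By \eqref{separated}, the open ball of radius $a$ about $v\rho^+ +\xi$ contains at most one point $w\rho^+$. Each inner sum thus has at most one nonzero term, and if $|\xi|<a$, this can only be the term $w=v$. Both claims follow.

(ii) Write $z_\alpha=e_{\alpha/(2N)}(X)$. Then $D(X/N)=\prod_\alpha(z_\alpha-z_\alpha^{-1})$ and $D(X)=\prod_\alpha(z_\alpha^N-z_\alpha^{-N})$. Summing geometric series, we get $|D(X)|^2=D(X/N)Q(X)$, where
\[ Q(X)=\prod_{\alpha\in R^+}(z_\alpha^{-N}-z_\alpha^N)(z_\alpha^{N-1}+z_\alpha^{N-3}+\dots+z_\alpha^{1-N}). \]
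Thus $Q$ is a linear combination of functions $e_\xi$ with $\xi=\sum_{\alpha\in R^+}s_\alpha\alpha$ and $|s_\alpha|\le1$. Every such $\xi$ has $|\xi|\le2|\rho^+|$. Indeed, choose $v\in\Weyl$ with $v\xi$ dominant. Since $v$ permutes the roots,
\[ |\xi|^2\le\sum_{\alpha\in R^+}|(\alpha,\xi)|=\sum_{\alpha\in R^+}(\alpha,v\xi)=2(\rho^+,v\xi)\le2|\rho^+||\xi|. \]
By \eqref{weyl},
\[ \chi_\pi(\exp(2\pi X/N))\,|D(X)|^2=Q(X)\sum_{w\in\Weyl}\sgn(w)\,e_{w(\lambda_\pi+\rho^+)/N}(X). \]
If $\kappa_\pi\ge M^2$, then $|\lambda_\pi+\rho^+|\ge M$ by \eqref{casimir}. Every frequency on the right then has length at least $M/N-2|\rho^+|\ge a$, and \eqref{inversion} proves the claim.
\end{proof}

\subsection{Averaging over conjugacy classes}\label{secsmoothing}

Define a bounded operator $S$ on $C(G)$ by
\[ Sf(x)=\int_\ft\int_Gf\big(x\,y\exp(2\pi X/N)\,y^{-1}\big)\dd\mu_G(y)\dd\omega(X). \]
The argument of $f$ is within distance $2\pi|X|/N$ of $x$, and $\omega(\ft)=1$. Hence
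\begin{equation}\label{error}
\|f-Sf\|_\infty\le\psi(M)/2\qquad(f\in\mathcal F_g).
\end{equation}

By Schur's lemma, $\int_G\pi(yty^{-1})\dd\mu_G(y)$ is the scalar matrix $\chi_\pi(t)/d_\pi$. Therefore $S$ multiplies each entry of $\pi$ by
\[ m_\pi=\frac1{d_\pi}\int_\ft\chi_\pi(\exp(2\pi X/N))\dd\omega(X). \]
The integrand is a sum of $d_\pi$ functions $e_\xi$. So Lemma \ref{measure} shows that $|m_\pi|\le1$, and that $m_\pi=0$ when $\kappa_\pi\ge M^2$. It follows that
\[ Sf(x)=\sum_{\kappa_\pi<M^2}m_\pi d_\pi\tr\big(\widehat f(\pi)\pi(x)\big)\qquad(f\in C(G)), \]
since the two sides are bounded operators which agree on all matrix entries. Integrate this finite sum against $\nu_1-\nu_2$. The constant term drops out, and the Cauchy--Schwarz inequality gives
\[ \left|\int_GSf\dd(\nu_1-\nu_2)\right|\le\sum_{0<\kappa_\pi<M^2}d_\pi\|\widehat f(\pi)\|_{\HS}\|\widehat{\nu_1}(\pi)-\widehat{\nu_2}(\pi)\|_{\HS}\le[f]_M\,\mathcal E(M). \]
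Together with \eqref{error}, this proves that
\begin{equation}\label{smoothed}
\left|\int_Gf\dd(\nu_1-\nu_2)\right|\le\psi(M)+[f]_M\,\mathcal E(M)\qquad(f\in\mathcal F_g).
\end{equation}

\subsection{Lipschitz approximation}\label{seclipschitz}

\begin{lem}\label{lipschitz}
If $f\in\mathcal F_g$ and $u>0$, then $[f]_M\le g(u)/u+Mg(u)/2$.
\end{lem}

\begin{proof}
By \eqref{parseval}, we have $[h]_M\le M\|h\|_\infty$ for continuous $h$, and $[h]_M\le L$ for smooth $L$-Lipschitz $h$. The second bound extends to every $L$-Lipschitz $h$, because its convolutions with a smooth approximate identity are $L$-Lipschitz and converge to $h$ uniformly.

Take $L=g(u)/u$ and
\[ h(x)=\min_{y\in G}\big(f(y)+L\rho(x,y)\big). \]
This function is $L$-Lipschitz, and $h\le f$. Subadditivity gives $g(t)\le\lceil t/u\rceil g(u)\le g(u)+Lt$, so $f(y)+L\rho(x,y)\ge f(x)-g(u)$ for all $x,y$. Thus $0\le f-h\le g(u)$. As the seminorm vanishes on constants,
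\[ [f]_M\le[h]_M+[f-h-g(u)/2]_M\le L+Mg(u)/2.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmWg}]
Insert Lemma \ref{lipschitz} into \eqref{smoothed}, take the supremum over $f\in\mathcal F_g$, and apply \eqref{duality}.
\end{proof}

\end{document}
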